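\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Sh}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dto}{U_v^{>}(\widehat{\mathfrak D}(2,1;\theta))}

\begin{document}

\title[Exceptional quantum affine superalgebras]{Shuffle algebra realization of\\ exceptional quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image and the kernel of the map from $\dto$ to the shuffle algebra for all simple root systems, roots of unity included. This removes the genericity assumption of Feigin and Hu. For $v$ not a root of unity, we also give the shuffle algebra realization in types $F(4)$ and $G(3)$, again for all simple root systems.
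\end{abstract}

\maketitle

\section{Introduction}

The positive part of a quantum loop algebra maps to an algebra of symmetric Laurent polynomials with the shuffle product of Feigin and Odesskii \cite{FO}. A shuffle realization describes the image by wheel conditions and the kernel by explicit relations. When $v$ is not a root of unity, this was done for simple Lie algebras by Negu\c t and Tsymbaliuk \cite{NT1}, and for $\mathfrak{sl}(m|n)$ by Tsymbaliuk \cite{Ts}. Feigin and Hu \cite{FH} treated $\mathfrak D(2,1;\theta)$, assuming that none of $v,v^\theta,v^{1+\theta}$ is a root of unity. The orthosymplectic series were recently settled in \cite{NT2}, where a wheel condition of order two appears. For arbitrary parameters, Negu\c t \cite{N1} proved that wheel conditions of some kind always exist, without listing them. At roots of unity they are known for $\mathfrak{sl}(2)$ \cite{FJMMT} and for the odd root system of $\mathfrak{sl}(2|1)$ \cite{FH}; see \cite{CHH} for a type $A$ analogue in positive characteristic.

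In this paper we treat all three exceptional families. For $\mathfrak D(2,1;\theta)$ we only require that $v^2,v^{2\theta},v^{2(1+\theta)}\ne1$, which is the quantum counterpart of $\theta\neq0,-1$. These three numbers correspond to the three even positive roots. Theorem \ref{thmD} shows that each of them which has finite order $\ell$ adds one wheel condition and one family of relations, generated by the $\ell$-th power of a root vector. If $\ell=2$ and the root is simple, it adds a second one. The new condition can be a vanishing of order $2\ell+1$. It follows that the isomorphism of \cite{FH} holds exactly under the hypothesis made there.

For $F(4)$ and $G(3)$, Theorem \ref{thmFG} gives the wheel conditions and the relations for all ten simple root systems when $v$ is not a root of unity. One of the conditions has order two and involves eleven variables. To our knowledge these were the last basic Lie superalgebras without a shuffle realization. We do not treat these two types at roots of unity, and we do not compare our loop presentations with the Drinfeld--Jimbo ones. As a byproduct, we find that the wheel conditions conjectured in \cite{NT2} for toroidal $\mathfrak{gl}(n|n)$ are insufficient for $n=2$ (Remark \ref{counter}).

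Let us outline the proofs, which use no PBW basis. As in \cite{N1}, the image is locally an ideal attached to a quiver and a dimension vector. A new wheel condition is needed exactly when the first local cohomology of this ideal is nonzero. Our main tool, Proposition \ref{mut}, controls this cohomology under quiver mutation. Both odd and even reflections are products of mutations, so wheels can be carried from one Dynkin diagram to the next.

Such behaviour is suggested by the mutations of cohomological Hall algebras \cite{KS} and the spherical generation conjecture of \cite{GGL}, although our proof uses neither. Carrying Serre relations along reflections is the method of Yamane \cite{Y}, and of Angiono \cite{A} for Nichols algebras, where powers of root vectors occur in the same way. For the relations we rely on the duality theorem of \cite{N1}.

Section \ref{gen} contains the general arguments. Section \ref{secD} is devoted to $\mathfrak D(2,1;\theta)$, and Section \ref{secFG} to $F(4)$ and $G(3)$.

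\section{Shuffle algebras and mutations}\label{gen}

\subsection{Shuffle algebra $\V$ and wheel conditions}
A \emph{datum} is a finite ordered set $I$ of colours together with finite sets $B_{ij}=B_{ji}\subset\C^\times$ such that $1\notin B_{ii}$. The colour $i$ has parity $|i|\equiv|B_{ii}|+1$. Put
\[
\zeta_{ij}(x,y)=\epsilon_{ij}\frac{\prod_{b\in B_{ij}}(x-b^{-1}y)}{(x-y)^{\delta_{ij}}},\qquad
\epsilon_{ij}=\begin{cases}1,&i\le j,\\(-1)^{|i||j|+|B_{ij}|},&i>j.\end{cases}
\]
We omit the indices when the variables have colours. A simple root system gives the datum with $B_{ij}=\{v^{(\alpha_i,\alpha_j)}\}$ if $(\alpha_i,\alpha_j)\neq0$, and $B_{ij}=\varnothing$ otherwise. The exception is an odd non-isotropic root, for which $B_{ii}=\{v^{-(\alpha_i,\alpha_i)},v^{2(\alpha_i,\alpha_i)}\}$, as in \cite{NT2}.

For $\bn=(n_i)\in\mathbb N^I$, let $\V_\bn$ be the ring of Laurent polynomials in $n_i$ variables of each colour $i$, symmetric in each colour. The product on $\V=\bigoplus\V_\bn$ is the sum over splittings of the variables
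\[
F\star G=\sum_{Y\sqcup Z}F(Y)G(Z)\prod_{y\in Y,\,z\in Z}\zeta(y,z).
\]
Dividing by $(z-z')^{|B_{ij}|-\delta_{ij}}$ for each pair of variables of colours $i\le j$ gives the \emph{rational form} of $\V$. Up to factorials, this is the form used in \cite{FH}.

Let $T$ be the free superalgebra on $e_{i,r}$ ($i\in I$, $r\in\mathbb Z$), and set $[X,Y]_c=XY-(-1)^{|X||Y|}cYX$. For a word $w$ we write $z_1^{r_1}\cdots z_n^{r_n}e_w=e_{w_1,r_1}\cdots e_{w_n,r_n}$. This makes $T_\bn$ a finite $\V_\bn$-module, graded by the \emph{loop degree} $\sum r_s$. The homomorphism $\varphi\colon T\to\V$, $e_{i,r}\mapsto z^r$, is given by
\begin{equation}\label{phi}
\varphi(fe_w)=\Sym\Big(f\prod_{s<t}\zeta(z_s,z_t)\Big),
\end{equation}
where $\Sym$ is the sum over colour-preserving permutations. Let $\Sh$ be its image and $K$ its kernel. Since \eqref{phi} is $\V_\bn$-linear, $\Sh_\bn$ is an ideal of $\V_\bn$. Expanding \eqref{phi} as some of the variables go to infinity, we see that
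\begin{equation}\label{cop}
\Sh_{\bn+\bn'}\subset\Sh_\bn\otimes\Sh_{\bn'}.
\end{equation}

The quiver $Q$ of the datum has vertex set $I\times\C^\times$ and an arrow $(i,x)\to(j,bx)$ for each $b\in B_{ij}$. A \emph{configuration} $d$ is a finite multiset of vertices, with multiplicities $d(a)$ and size $|d|$. Its degree $\bn$ counts the points of each colour. It is \emph{thin} if all $d(a)\le1$. A \emph{chordless cycle} is a set of at least three vertices whose full subquiver is an oriented cycle.

A \emph{wheel} is a configuration $p=\{(i_s,x_s)\}$, up to scaling, with a positive integer $m$ called its order. An element $F\in\V$ satisfies its \emph{wheel condition} if $F$ vanishes to order at least $m$ along the locus where distinct variables of colours $i_s$ take the values $xx_s$. Here $x$ and the other variables are arbitrary. We denote the multiset of vertices of a closed walk in $Q$ by the word of its colours. Given a list of wheels, $\W\subset\V$ denotes the subspace defined by their conditions.

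\subsection{Localization and critical configurations}
Let $Q$ be any quiver without loops, with $\#(a,b)$ arrows from $a$ to $b$. Let $H_d$ be the ring of polynomials in $d(a)$ variables at each vertex $a$, symmetric at each vertex. Let $J_d\subset H_d$ be the ideal spanned by
\begin{equation}\label{J}
\Sym\Big(f\prod_{s<t}(u_s-u_t)^{\#(a_s,a_t)-\delta_{a_s,a_t}}\Big),\qquad f\in\C[u],
\end{equation}
for all orderings $u_1,u_2,\dots$ of the variables, where $a_s$ is the vertex of $u_s$. Thus each \emph{forward} arrow, from an earlier variable to a later one, gives a linear factor.

For the quiver of a datum, the configurations of degree $\bn$ are the points of $\operatorname{Spec}\V_\bn$. Substitute $z=xe^u$ near each vertex $(i,x)$ of $d$. The completion of $T_\bn$ at $d$ is a sum of power series rings, one for each ordering of the multiset $d$, and \eqref{phi} becomes \eqref{J} up to units. So $\Sh_\bn$ and $J_d$ have the same completion. Likewise $\W_\bn$ has the same completion as the ideal $W_d\subset H_d$ defined by the following conditions: for each wheel $p\subset d$ of order $m$, vanish to order $m$ where the variables of $p$ are all equal.

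The same argument applies at any point of $\operatorname{Spec}H_d$. If the values of the variables split $d$ as $d^1+\dots+d^l$, then $J_d$ and $W_d$ are formally $\bigotimes J_{d^j}$ and $\bigotimes W_{d^j}$ at that point.

All $H_d$-modules $M$ below are graded and equivariant under simultaneous translation of the variables. Hence $M=M^0\otimes\C[t]$, where $M^0$ is the invariant part and $t$ is the mean of the variables. The ring $H_d^0$ is polynomial in $|d|-1$ generators. With $\fm$ its maximal graded ideal, define
\[
r(d)=r_Q(d)=\dim H^1_\fm(J^0_d),
\]
and call $d$ \emph{critical} if $r(d)\ne0$. For $|d|\ge3$, this is the dimension of the $\fm$-torsion of $H_d^0/J_d^0$.

Reversing all arrows does not change $J_d$. Cancelling a $2$-cycle divides $J_d$ by a fixed polynomial, so it does not change $r(d)$. We use the following facts for $|d|\ge3$.
\begin{itemize}
\item If the support of $d$ is acyclic, then $d$ is not critical. Indeed, some ordering has no forward arrow, so $J_d=H_d$.
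\item If the support is disconnected, then $d$ is not critical. Indeed, the associated primes of $J_d$ are invariant under translation of a single component.
\item If $d$ is a chordless cycle, then $J^0_d=\fm$ and $r(d)=1$.
\end{itemize}

\begin{Lem}\label{crit}
Suppose that a list of wheels has the following properties.
\begin{enumerate}
\item It contains all $2$-cycles and all critical $d$ with $|d|\ge3$, and the latter have $r(d)=1$.
\item If $p$ is a wheel of order $m$, then $J_p$ is zero in degrees less than $m$.
\item If moreover $p$ is critical and $|p|\ge3$, then some nonzero $F_p\in H^0_p$ of degree $m-1$ satisfies the conditions of all smaller wheels.
\end{enumerate}
Then $\Sh=\W$.
\end{Lem}

\begin{proof}
By (2) and \eqref{cop} we have $\Sh\subset\W$. We prove $J_d=W_d$ by induction on $|d|$. The case $|d|\le2$ is immediate. For $|d|\geq 3$, the two ideals agree away from the diagonal by induction, so $W_d^0/J_d^0$ is $\fm$-torsion. It vanishes unless $d$ is a critical wheel, say of order $m$. In that case $F_d$ spans the $\fm$-torsion of $H^0_d/J^0_d$, whereas $W_d$ is zero in degree $m-1$.
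\end{proof}

Property (2) holds if $p$ is thin and contains $m$ oriented cycles with no common arrows, since each of them has a forward arrow. Property (3) holds for a chordless cycle of order one, with $F_p=1$.

\subsection{Mutations}
Let $k$ be a vertex on no $2$-cycle. The mutated quiver $\mu_kQ$ is obtained by adding an arrow $a\to b$ for each path $a\to k\to b$ and reversing the arrows at $k$. We cancel $2$-cycles whenever convenient.

\begin{Prop}\label{mut}
Let $d=c+mk$, where $c(k)=0$ and $|c|\ge2$, and put $n=\sum_ac(a)\#(a,k)$. If $d$ is critical for $Q$, then $m\le n$, and $c+m'k$ is critical for $\mu_kQ$ for some $0\le m'\le n-m$. If $m=n$, then $r_Q(d)\le r_{\mu_kQ}(c)$.
\end{Prop}

\begin{proof}
\emph{Step 1: a filtration.} Let $\sigma=(y_1,\dots,y_N)$ be an ordering of the variables of $c$, let $A=\C[y]$, and let $\pi_\sigma$ be the product in \eqref{J} for this ordering. Let $\alpha_s$ be the number of arrows from the vertex of $y_s$ to $k$, and $\beta_s$ the number in the other direction. Thus $\alpha_s\beta_s=0$ and $\sum\alpha_s=n$. A variable $z$ at $k$, inserted after $y_l$, contributes up to sign
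\[
P_l=\prod_{s\le l}(z-y_s)^{\alpha_s}\prod_{s>l}(z-y_s)^{\beta_s}.
\]
Put $\fa_\sigma=(P_0,\dots,P_N)\subset A[z]$. Dividing by the Vandermonde determinant identifies $\bigwedge^m\C[z]$ with the ring $\Lambda_m$ of symmetric polynomials, and then
\[
J_{c+mk}=\sum_\sigma\Sym_y\big(\pi_\sigma\textstyle\bigwedge_A^m\fa_\sigma\big).
\]

The polynomial $P=P_N\in H_c[z]$ is monic of degree $n$ and independent of $\sigma$. Let $E=H_c[z]/(P)$, let $\bar\fa_\sigma$ be the image of $\fa_\sigma$ in $A\otimes E$, and put
\[
\bar J_m=\sum_\sigma\Sym_y\big(\pi_\sigma\textstyle\bigwedge^m_A\bar\fa_\sigma\big)\subset\bigwedge_{H_c}^mE.
\]
Division with remainder gives $\fa_\sigma\cong\bar\fa_\sigma\oplus PA[z]$, so $J_{c+mk}\cong\bigoplus_j\bar J_{m-j}\otimes\bigwedge^j(P\C[z])$. The power sums in the variables at $k$ act by derivations that preserve $PA[z]$. Hence the partial sums over $j\ge j_0$ form a filtration by $H_d$-submodules. Its quotients are $\bar J_{m-j}\otimes\Lambda_j$, on which $H_d$ acts through the finite map $H_d\to H_{d-jk}\otimes\Lambda_j$.

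Each $\bar J_m$ is finite and torsion-free over $H_c$, so its local cohomology can be computed over $H_c^0$. As $|c|\ge2$, we have $H^0_\fm(\bar J^0_m)=0$. Put $\eta_m=\dim H^1_\fm(\bar J^0_m)$, which is zero unless $0\le m\le n$. Tensoring with $\Lambda_j$ raises the degree of local cohomology by $j$. So the kernel of $J_{c+mk}\to\bar J_m$ has no $H^1_\fm$, and it has no $H^2_\fm$ if $\eta_{m-1}=0$. Therefore
\begin{equation}\label{eta}
r_Q(c+mk)\le\eta_m,\quad\text{with equality if }\eta_{m-1}=0.
\end{equation}

\emph{Step 2: a duality.} Denote the same objects for $\mu_kQ$, before any cancellation, by primes. Then
\[
P'_l=P_0P_N/P_l,\qquad \pi'_\sigma=\delta_\sigma \pi_\sigma,\qquad\delta_\sigma=\prod_{s<t}(y_s-y_t)^{\alpha_s\beta_t}.
\]
Since $P'_0=P$, Step 1 applies to $\mu_kQ$ with the same $P$ and $E$. We claim that $\bar J_m\cong\bar J'_{n-m}$ over $H_c$.

If $\alpha_l=0$, then $P_l$ divides $P_{l-1}$. Otherwise $P_l=(z-y_l)^{\alpha_l}P_{l-1}$. It follows that $\bar\fa_\sigma$, and similarly $\bar\fa'_\sigma$, is spanned over $A$ by the $n$ elements
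\[
f_{l,j}=(z-y_l)^jP_{l-1},\quad\text{respectively}\quad f'_{l,j}=(z-y_l)^{\alpha_l-1-j}P'_l\qquad(0\le j<\alpha_l).
\]
In the Newton basis $(z-y_l)^j\prod_{s<l}(z-y_s)^{\alpha_s}$ of $A\otimes E$, the $f_{l,j}$ have a triangular matrix with determinant $\delta_\sigma$.

Over the fraction field of $H_c$, define a bilinear form on $E$ by letting $(f,g)$ be the sum of the residues of $fg\,dz/(P_0P_N)$ at the roots of $P$. For $(f_{l,j},f'_{l',j'})$ the integrand is
\[
\frac{(z-y_l)^jP_{l-1}}{(z-y_{l'})^{j'+1}P_{l'-1}}.
\]
If $(l,j)>(l',j')$ lexicographically, it has no pole at the roots of $P$. If the two pairs are equal, the value is $1$. If $(l,j)<(l',j')$, all finite poles are roots of $P$, so the value is minus the residue at infinity and lies in $A$. Thus $\bar\fa_\sigma$ and $\bar\fa'_\sigma$ are dual lattices.

The Hodge star defined by this form and by $1\wedge z\wedge\dots\wedge z^{n-1}$ therefore maps $\bigwedge^m\bar\fa_\sigma$ onto $\delta_\sigma\bigwedge^{n-m}\bar\fa'_\sigma$. It is independent of $\sigma$ and commutes with $\Sym_y$ and with translations. So it maps $\bar J_m$ isomorphically onto $\bar J'_{n-m}$, and $\eta'_{n-m}=\eta_m$.

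If $d$ is critical, then $\eta_m\ne0$ by \eqref{eta}. Take the largest $j$ with $\eta_j\neq0$. Then \eqref{eta} for $\mu_kQ$ gives $r_{\mu_kQ}(c+(n-j)k)=\eta_j$, and both assertions follow.
\end{proof}

Reversing the arrows, we also get $m\le\sum_ac(a)\#(k,a)$.

\begin{Cor}\label{cyc}
A critical configuration whose support is a chordless cycle is thin.
\end{Cor}

\begin{proof}
Each multiplicity is at most the preceding one, so all are equal to some $m$. By the case $m=n$ of Proposition \ref{mut}, we can remove vertices until a $2$-cycle remains. It cancels, so $2m\le2$.
\end{proof}

Let $h$ be an isotropic colour: $B_{hh}=\varnothing$, all $|B_{ih}|\le1$, and $\pm1\notin B_{ih}$. The vertices of colour $h$ are pairwise non-adjacent, so we can mutate at all of them. (Only finitely many matter for a given configuration.) This \emph{odd reflection} inverts $B_{ih}$, adds $B_{ih}B_{hj}$ to $B_{ij}$, and cancels pairs $b,b^{-1}$.

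Let $d$ be critical with $|d|\ge3$, and let $c$ be its part outside colour $h$. Then $|c|\ge2$, as otherwise the support is acyclic. A \emph{bridge} is a vertex $k$ of colour $h$ on a path $a\to k\to b$ with $a,b\in c$. Proposition \ref{mut} gives:
\begin{enumerate}
\item[(O1)] The reflected quiver has a critical configuration with the same part $c$ and with $n'_h\le\sum_{B_{ih}\neq\varnothing}n_i-n_h$.
\item[(O2)] Every vertex of colour $h$ in $d$ is a bridge. If $|c|=2$, then $d$ is thin, and it is either a triangle or a square with two bridges in opposite directions.
\end{enumerate}

For even reflections we use the mutation sequence along a cycle from \cite{GS,MOT}.

\begin{Lem}\label{poly}
Let $a_s,b_s$ $(s\in\mathbb Z/\ell$, $\ell\ge2)$ be distinct vertices, and suppose that the arrows meeting the $a_s$ are exactly $a_s\to a_{s+1}\to b_s\to a_s$. Let $d$ be critical, with at least two points outside $\{a_s\}$. Then there is a critical $d'$ which agrees with $d$ outside $\{a_s\}$ and satisfies $d'(a_{s+1})\le d(b_s)-d(a_s)$ for all $s$. The same holds for $s\in\mathbb Z$.
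\end{Lem}

\begin{proof}
If $\ell=2$, the arrows between $a_1$ and $a_2$ cancel. Mutating at both vertices gives the same quiver with $a_1,a_2$ exchanged, and Proposition \ref{mut} gives the claim.

If $\ell>2$, mutate at $a_\ell$. Its multiplicity becomes some $y\le d(a_{\ell-1})+d(b_\ell)-d(a_\ell)$. Now $a_1,\dots,a_{\ell-1}$ satisfy the hypothesis, with $a_\ell$ in place of $b_{\ell-1}$. Induction gives the required bounds on $d'(a_2),\dots,d'(a_{\ell-1})$, as well as
\[
d'(a_1)\le y-d(a_{\ell-1})\le d(b_\ell)-d(a_\ell).
\]
Mutating back at $a_\ell$ gives $d'(a_\ell)\le d'(a_1)+d(b_{\ell-1})-y\le d(b_{\ell-1})-d(a_{\ell-1})$.

For $s\in\mathbb Z$, close up a long segment into a cycle. The inequalities keep $d'$ away from its ends.
\end{proof}

\subsection{Relations}
Put $e_i(x)=\sum e_{i,r}x^{-r}$. The \emph{quadratic relations} are the coefficients of
\begin{equation}\label{quad}
\zeta_{ji}(y,x)e_i(x)e_j(y)=\zeta_{ij}(x,y)e_j(y)e_i(x),
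\end{equation}
with denominators cleared. They span the part of $K$ with the two letters $i,j$ whenever the two numerators are coprime. In our examples this fails only for $B_{ii}=\{-1\}$, where that part consists of the symmetric multiples of $e_{i,0}^2$.

For $F\in\V_\bn$, let $\langle fe_w,F\rangle$ be the constant term of $fF/\prod_{s<t}\zeta(z_t,z_s)$, expanded in $|z_1|\gg\dots\gg|z_n|$. By \cite[Theorem 1.2]{N1}, for every datum,
\begin{equation}\label{perp}
K^\perp=\Sh.
\end{equation}
(The functions $\zeta$ of \cite{N1} differ from ours by monomials. This rescales each $e_w$ by a monomial and $F$ by a symmetric monomial, and does not affect \eqref{perp}.)

Assume the hypotheses of Lemma \ref{crit}. Let $D=T_+K+KT_+$, where $T_+$ is the augmentation ideal, and let $\W'_\bn\subset\V_\bn$ be defined by the wheels of degree smaller than $\bn$. We write $\V X$ for the $\V_\bn$-span of $X\in T_\bn$.

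\begin{Prop}\label{rel}
Let $n=\sum n_i\ge3$. An element of $K_\bn$ lies in $D$ if and only if it is orthogonal to $\W'_\bn$. Moreover $(K/D)_\bn=\bigoplus N_p$, where $p$ runs over the critical wheels of degree $\bn$, and $N_p$ is zero or a simple graded $\V_\bn$-module supported on the orbit $\C^\times p$.
\end{Prop}

\begin{proof}
Expand first in $z_1$, or in $z_n$. By \eqref{perp}, $F\perp D$ if and only if the coefficients of $F$ in any one variable lie in $\Sh=\W$. So $D_\bn^\perp=\W'_\bn$. Let $L=\sum_{i,\,r<0}e_{i,r}T$.

\emph{Step 1: $K\cap L\subset D$ in non-negative loop degrees.} We use a slope argument in the style of \cite{N3}. Work in the rational form. There $\varphi$ preserves the loop degree, and each $\zeta$ has a finite nonzero limit when one argument goes to infinity.

Modulo $T_+K$, an element $X\in K\cap L$ is a tuple of functions $X_i\in z^{-1}\C[z^{-1}]\otimes\Sh$, indexed by the first colour. For a nonempty set $Y$ of variables other than $z$, let $\deg_Y$ be the order of growth as $Y$ is scaled to infinity. If the tuple is nonzero, let $\nu=\max\deg_YX_i/|Y|$, and let $l$ be the largest $|Y|$ attaining the maximum. Taking for $Y$ all variables but $z$ shows that $\nu>0$.

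For each colour content of size $l$, write the coefficient of order $\nu l$ as $\sum X'_j\otimes G_j$, with both families linearly independent. By \eqref{cop} we have $X_j'\in L$ and $G_j\in\Sh$. By the choice of $\nu$ and $l$, we have $\deg_YG_j\le\nu|Y|$ and $\deg_YX'_j<\nu|Y|$ for all $Y$. So $X'_jG_j$ attains the slope $\nu$ only for $|Y|\le l$. For $|Y|=l$ its leading coefficient is $X'_j\otimes G_j$, up to a nonzero constant in each component. After rescaling the components of the $X_j'$, the element $X^-=X-\sum X'_jG_j$, summed over all contents, is zero or has a lexicographically smaller pair $(\nu,l)$.

Since $z$ occurs in negative powers and $\nu>0$, the terms of a symmetrization with $z\in Y$ have slope less than $\nu$. Taking the same leading coefficients in $0=\varphi(X^-)+\sum\varphi(X'_j)\star G_j$ thus gives $\sum\varphi(X'_j)\otimes G_j=0$. Hence $X'_j\in K$ and $X\equiv X^-$ modulo $D$. As $n!\,\nu$ is a positive integer, the process ends, and $X\in D$.

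\emph{Step 2.} Let $X\in K_\bn\setminus D$ be homogeneous. Multiplying by a power of $z_1\cdots z_n$, we may assume that its loop degree is non-negative. By Step 1 there is a homogeneous functional $\lambda$ which kills $L+D$ but not $X$. Multiply $\lambda(e_{w_1}(z_1)\cdots e_{w_n}(z_n))$ by the numerator of $\prod_{s<t}\zeta(z_t,z_s)$. By \eqref{quad}, the result is a series $\Phi_\lambda$ independent of $w$ and skew-symmetric in each colour. It is homogeneous, and it is bounded above in $z_1$, hence in every variable. So it is a Laurent polynomial, and $\Phi_\lambda=\Phi_{\langle\cdot,F\rangle}$ for some $F\in\V_\bn$.

The difference $\lambda'=\lambda-\langle\cdot,F\rangle$ has three properties: it kills the ideal of quadratic relations, it kills $e_{i,r}T$ for $r\ll0$, and $\Phi_{\lambda'}=0$. These force $\lambda'=0$, by induction on $n$. Otherwise take the least $r$ such that some $\lambda'(e_{i,r}\,\cdot)$ is nonzero. This functional has the same three properties: the second by \eqref{quad}, and the third by taking the leading coefficient in $z_1$. This contradicts the induction hypothesis. So $F\in D^\perp$ and $\langle X,F\rangle\neq0$.

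\emph{Step 3.} By Step 2 and \eqref{perp}, $(K/D)_\bn$ embeds in the graded dual of $\W'_\bn/\Sh_\bn$. By the proof of Lemma \ref{crit}, $\W'_\bn/\Sh_\bn$ is a sum of equivariant line bundles on the disjoint orbits $\C^\times p$. These are simple graded modules, and so are their duals.
\end{proof}

We say that a homogeneous $X\in K$ \emph{accounts for} $p$ if its component in $N_p$ is nonzero. By induction on $\bn$, the ideal $K$ is generated by its two-letter part and the spaces $\V X$, as soon as every critical wheel with at least three points is accounted for by one of the chosen $X$. The next two lemmas provide such elements.

\begin{Lem}\label{detect}
Let $p$ be a chordless cycle $a_1\to\dots\to a_m\to a_1$, with $a_s=(i_s,x_s)$. Let $\varepsilon_p(X)$ be the value at $(x_m,\dots,x_1)$ of the coefficient of $e_{i_m\cdots i_1}$ in $X$. If $X\in K$ is homogeneous and $\varepsilon_p(X)\ne0$, then $X$ accounts for $p$.
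\end{Lem}

\begin{proof}
Removing $a_1$ or $a_m$ leaves a path, whose only ordering without forward arrows is the reversed one. So the value of $\varphi(X')$ at this path is a nonzero multiple of the corresponding coefficient of $X'$. Hence $\varepsilon_p(D)=0$. It remains to note that $\varepsilon_p(FX)=F(p)\varepsilon_p(X)$.
\end{proof}

For the second lemma, suppose that the isotropic colour $h$ is the only odd colour and that its neighbours are $1$ and $3$. Suppose also that $B_{13}=\varnothing$, and that $B_{ih}=\{c_i^{-1}\}$ and $B_{ii}=\{c_i^2\}$ for $i=1,3$. Use primes for the reflected datum. On the subalgebra of $T'$ generated by the colours other than $h$, define a homomorphism to $T$ by
\[
\tau(e_{i,r})=[e_{i,r},e_{h,0}]_{c_i}\quad(i=1,3),\qquad\tau(e_{i,r})=e_{i,r}\quad(i\neq1,3).
\]
Put $\Pi=\prod_{i=1,3}\big(\prod_xx\prod_{x\ne x'}(x-c_i^2x')\big)$, where $x,x'$ run over the variables of colour $i$.

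\begin{Lem}\label{tau}
Up to nonzero constants depending only on the degree, $\varphi(\tau X)=\Pi\,\varphi'(X)$ and $\langle\tau X,\Pi G\rangle=\langle X,G\rangle'$. Here $\Pi\varphi'(X)$ and $\Pi G$ do not depend on the variables of colour $h$.
\end{Lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the variables of colours $1,3$ in a word $X$. Let $\kappa_s\in\{c_1,c_3\}$ be their constants and $y_s$ their companions of colour $h$. We have $\varphi(\tau e_{i,r})=\pm(1-c_i^2)x^{r+1}$. Put $R_s(y)=\prod_{t<s}(x_t-\kappa_ty)\prod_{t>s}(y-\kappa_tx_t)$. Symmetrizing over the $y_s$ gives
\begin{equation}\label{det}
\frac{\det(R_s(y_t))}{\prod_{s<t}(y_s-y_t)}=\prod_{s<t}(x_s-\kappa_s\kappa_tx_t).
\end{equation}
Indeed, the left side is independent of $y$ by degree, and the matrix is triangular at $y_t=\kappa_tx_t$. Thus $\zeta_{ij}(x,x')$ is multiplied by $\pm(x-c_ic_jx')$ for $i,j\in\{1,3\}$. For $i\neq j$ this gives $\pm\zeta'_{ij}$, and for $i=j$ it gives a multiple of $\zeta'_{ii}$ by two factors of $\Pi$. For every pair of colours the resulting signs have ratio $\epsilon'_{ij}/\epsilon'_{ji}$. This proves the first formula.

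In the pairing, integrate over $y_1$ first. The integrand is $O(y_1^{-2})\,dy_1$ at infinity. The term in which $y_1$ precedes $x_1$ has no pole outside the contour, and the other term has only the pole $y_1=\kappa_1x_1$. In the residue, the factors $y_t-y_1$ cancel the poles $y_t=\kappa_1x_1$, and a constant multiple of $x_1^{-1}\prod_{t>1}(x_t-\kappa_t\kappa_1x_1)^{-1}$ remains. Repeating this for $y_2,\dots,y_n$ gives the second formula.
\end{proof}

In particular, let $X\in K'\setminus D'$. Then $\tau X\in K$. If all multiples of $\Pi$ lie in $\W'$, then Proposition \ref{rel} gives $\tau X\notin D$.

\section{Shuffle realization of $\dto$}\label{secD}

\subsection{Drinfeld realization and wheel conditions}
Let $q_{12}q_{13}q_{23}=1$ and $q_{ij}=q_{ji}$. Assume that $q_{ij}^2\ne1$, and let $\ell_{ij}\in\{2,3,\dots,\infty\}$ be the order of $q_{ij}^2$. Up to relabelling, the simple root systems give two data, related by the odd reflection at $2$:
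\begin{align*}
\sD^1&:\ B_{ij}=\{q_{ij}\}\quad(i\ne j),\\
\sD^2&:\ B_{i2}=\{q_{i2}^{-1}\},\quad B_{ii}=\{q_{i2}^2\}\quad(i=1,3).
\end{align*}
The other sets are empty. In \cite{FH}, $(q_{12},q_{13})=(v,v^\theta)$ for $\sD^1$, and $(q_{12},q_{23})=(v,v^\theta)$ for $\sD^2$. The algebra $U_v^>=\dto$ is the quotient of $T$ by \eqref{quad} and the Serre relations
\begin{align*}
\sD^1&:\ \frac{q_{13}-q_{13}^{-1}}{q_{12}-q_{12}^{-1}}\,[[e_{1,r},e_{2,s}]_{q_{12}^{-1}},e_{3,t}]_{q_{12}}=[[e_{1,r},e_{3,t}]_{q_{13}^{-1}},e_{2,s}]_{q_{13}},\\
\sD^2&:\ \Sym_{r,s}\,[e_{i,r},[e_{i,s},e_{2,t}]_{q_{i2}}]_{q_{i2}^{-1}}=0\quad(i=1,3).
\end{align*}
These lie in $K$ for generic parameters \cite{FH}, hence for all parameters. The shuffle algebra $\Omega$ of \cite{FH} is defined by the triangles $123,132$ for $\sD^1$, and $112,332$ for $\sD^2$.

We define $\W\subset\Omega$ by adding the wheels in the following table. A line is omitted if its exponent is infinite.
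\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l|l}
&\text{wheel}&\text{order}&\text{relation }X\\\hline
\sD^1&(ij)^{\ell_{ij}},\ i<j&1&[e_{i,0},e_{j,0}]_{q_{ij}^{-1}}^{\ \ell_{ij}}\\\hline
\sD^2&i^{\ell_{i2}},\ i=1,3&1&e_{i,0}^{\ell_{i2}}\\
&(i2)^2,\text{ if }\ell_{i2}=2&2&[e_{i,0},e_{2,0}]_{q_{i2}}^{\ 2}\\
&(1232)^{\ell_{13}}&m_{13}&\big[[e_{1,0},e_{2,0}]_{q_{12}},[e_{3,0},e_{2,0}]_{q_{23}}\big]_{q_{13}^{-1}}^{\ \ell_{13}}
\end{array}
\]
Write $\ell=\ell_{13}$, and let $\mu_\ell$ be the group of $\ell$-th roots of unity. The last wheel consists of $\mu_\ell$ in colour $1$, of $q_{13}\mu_\ell$ in colour $3$, and of $q_{12}\mu_\ell$ and $q_{12}^{-1}\mu_\ell$ in colour $2$. If $q_{12}^{2\ell}\ne1$, it is a chordless cycle, and we put $m_{13}=1$. If $q_{12}^{2\ell}=1$, its vertices of colour $2$ are double, and we put $m_{13}=2\ell+1$. We call this case \emph{resonant}.

\subsection{Critical configurations}

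\begin{Prop}\label{critD}
For $\sD^1$ and $\sD^2$, every critical $d$ with $|d|\ge3$ is a triangle or a wheel in the table, and $r(d)=1$.
\end{Prop}

\begin{proof}
Applying Lemma \ref{poly} to the components of colour $1$ in $\sD^2$ gives:
\begin{enumerate}
\item[(E)] If $d$ is critical and $n_2+n_3\ge2$, then some critical $d'$ agrees with $d$ outside colour $1$ and has $0\le n_1'\le n_2-n_1$. The same holds with $1$ and $3$ exchanged.
\end{enumerate}

\emph{At most two colours.} In $\sD^1$, two colours $i,j$ span a disjoint union of lines or of cycles $(ij)^{\ell_{ij}}$, and Corollary \ref{cyc} applies.

In $\sD^2$, connectedness and symmetry let us assume $n_3=0$. If $n_1=2$, then (O2) gives the triangle $112$ for $\ell_{12}>2$ and the square $(12)^2$ for $\ell_{12}=2$. The square becomes chordless when its $2$-cycle is cancelled, so it has $r=1$. If $n_1\ge3$, then by (O1) the points of colour $1$ form the cycle $1^{\ell_{12}}$. Each bridge has one incoming arrow, and mutation at it deletes an arrow of this cycle. If $d$ contained a bridge, the case $m=n$ of Proposition \ref{mut} would produce an acyclic critical configuration of size $n_1$. So $d$ is the cycle.

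In particular, a critical configuration of $\sD^2$ with $n_3=0$ and $n_1,n_2\ge2$ forces $\ell_{12}=2$. Since $q_{13}^2\ne1$, we cannot have $\ell_{12}=\ell_{23}=2$. Thus:
\begin{enumerate}
\item[($*$)] $\sD^2$ does not have critical configurations of both degrees $(a,b,0)$ and $(0,b',a')$ with $a,b,a',b'\ge2$.
\end{enumerate}

\emph{Three colours in $\sD^1$.} Suppose that two of the $n_i$ equal $1$, say $n_1=n_3=1$. Two opposite bridges would force $q_{13}^2=1$, so $d$ is a triangle by (O2).

Otherwise $n_i+n_j\ge3$ for all $i\neq j$. By (O1), $\sD^2$ has a critical configuration of degree $(n_1,n'_2,n_3)$ with $n'_2\le n_1+n_3-n_2$. It is connected, so $n_2'\ge1$, and (E) gives $n_1\le n'_2$. Hence $n_2\le n_3$. By symmetry all $n_i$ are equal to some $n\ge2$, and then $n'_2=n$. Now (E) produces the degrees $(0,n,n)$ and $(n,n,0)$, contradicting ($*$).

\emph{Three colours in $\sD^2$.} The case $n_1=n_3=1$ is excluded by (O2), since $q_{13}^2\ne1$. So by (O1) and the preceding cases, the part $c$ of $d$ in colours $1,3$ is the cycle $(13)^\ell$ of $\sD^1$. By (E) and (O1), $\ell\le n_2\le2\ell$.

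Suppose that $n_2<2\ell$. Then (E) gives a critical configuration of degree $(n_1',n_2,\ell)$ with $n_1'<\ell$, and $n'_1=0$ by what we have just shown. The same applies to colour $3$, contradicting ($*$). So $n_2=2\ell$, and each vertex of colour $2$ has the largest multiplicity allowed by Proposition \ref{mut}. Thus $d=(1232)^\ell$, and the case $m=n$ of that proposition gives $r(d)\le r_{\sD^1}(c)=1$.
\end{proof}

\begin{Lem}\label{res}
In the resonant case, $p=(1232)^\ell$ has properties (2) and (3) of Lemma \ref{crit}.
\end{Lem}

\begin{proof}
Each of the $\ell$ vertices $k$ of colour $2$ in $p$ lies on two triangles $a\to k\to a'\to a$ and $b\to k\to b'\to b$, with $a,a'$ of colour $1$ and $b,b'$ of colour $3$. As $k$ varies, $a'\to a$ and $b'\to b$ run over the $2\ell$ arrows within these colours. The product of their linear forms satisfies the conditions of all smaller wheels. This proves (3).

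For (2), fix an ordering of the variables of colours $1,3$. As in Step 1 of Proposition \ref{mut}, the corresponding part of $J_p$ is generated by products $\prod_kg_k\omega_k$. Here $g_k$ is the product of the forward factors among $a'\to a$ and $b'\to b$, and $\omega_k\in\bigwedge^2\fa_\sigma$.

Record the order of $a,b,a',b'$ by writing $+$ for $a,b$ and $-$ for $a',b'$. The degrees of the successive generators $P_l$ of $\fa_\sigma$ start at $2$ and change by these signs. The symmetric polynomial $f\wedge g$ has degree $\deg f+\deg g-1$, and it is zero if $f,g$ are proportional. This gives the lower bounds
\[
\begin{array}{c|cccccc}
&{-}{-}{+}{+}&{-}{+}{-}{+}&{-}{+}{+}{-}&{+}{-}{-}{+}&{+}{-}{+}{-}&{+}{+}{-}{-}\\\hline
\deg\omega_k&0&1&2&2&3&3\\
\deg g_k&2&1&1&1&0&0
\end{array}
\]
In the second column $\deg g_k=2$ if the middle pair is $(a,b')$ or $(b,a')$. So always $\deg g_k\omega_k\ge2$, and $\deg g_k\omega_k\ge3$ if $a$ precedes $b'$ or $b$ precedes $a'$. This happens for some $k$, because the pairs $(a,b')$ and $(b,a')$ are the arrows of the oriented cycle $(13)^\ell$. The total degree is therefore at least $2\ell+1$.
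\end{proof}

\subsection{The image and the kernel}

\begin{Thm}\label{thmD}
Let $q_{12}q_{13}q_{23}=1$ and all $q_{ij}^2\neq1$. For both $\sD^1$ and $\sD^2$, the assignment $e_{i,r}\mapsto z^r$ induces an isomorphism
\[
\dto\big/(\V X)\xrightarrow{\ \sim\ }\W,
\]
where $X$ runs over the relations in the table. The map $\dto\to\Omega$ is bijective if no $q_{ij}$ is a root of unity. Otherwise it is neither injective nor surjective.
\end{Thm}

\begin{proof}
We check the hypotheses of Lemma \ref{crit}. The only $2$-cycles are $i^2$ for $\ell_{i2}=2$, so (1) follows from Proposition \ref{critD}. The square $(i2)^2$ contains a $4$-cycle and a $2$-cycle with no common arrow, and we take for $F_p$ the difference of its variables of colour $i$. The resonant wheel is covered by Lemma \ref{res}. All other wheels are thin and of order one, and those which are critical with at least three points are chordless. Hence $\Sh=\W$.

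Next, the relations lie in $K$. If $q^2$ has order $\ell\geq 2$, then
\[
\Sym\prod_{1\le s<t\le\ell}\frac{x_s-q^{-2}x_t}{x_s-x_t}=\prod_{s=1}^\ell\frac{1-q^{-2s}}{1-q^{-2}}=0.
\]
This deals with the second line of the table and, by \eqref{det}, with the first. The last two relations are the images under $\tau$ of relations of $\sD^1$, namely $e_{i,0}^2$ and the first line for $(i,j)=(1,3)$.

It remains to account for the critical wheels. In the Serre relations with all indices zero, the words $123$ and $132$, respectively $ii2$, have nonzero constant coefficients. So they account for the triangles by Lemma \ref{detect}. In the first three lines of the table, the word of the wheel has coefficient $1$, and Lemma \ref{detect} applies again. For the square, first drop the symmetric factor $x+y$ from $\zeta_{ii}$, which changes neither $K$ nor $D$. When $\ell_{i2}=2$, the second line supplies the missing two-letter relations. In the last line, all multiples of $\Pi$ satisfy the smaller wheel conditions, so $X\notin D$ by Lemma \ref{tau}. There is only one wheel of this degree, so $X$ accounts for it. This proves the isomorphism.

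If all $\ell_{ij}$ are infinite, the table is empty. Otherwise take one of its lines. Its relation does not follow from \eqref{quad} and relations of smaller degree, and no Serre relation has its degree. So it is nonzero in $U_v^>$. In the same degree $\Sh\subsetneq\W'\subset\Omega$.
\end{proof}

\section{Shuffle realization of $U_v^>(\widehat F(4))$ and $U_v^>(\widehat G(3))$}\label{secFG}

\subsection{Wheel conditions and relations}
From now on $v$ is not a root of unity. We write $B_{ij}=\{v^{b_{ij}}\}$, and $i_a$ for the vertex $(i,xv^a)$. The table lists the six simple root systems of $F(4)$ and the four of $G(3)$, with the nonempty $B_{ij}$.
\[\small
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
&\text{exponents}&\text{wheels of order one}\\\hline
\sF^1&b_{12}=-1,\ b_{22}=2,\ b_{23}=b_{34}=-2,\ b_{33}=b_{44}=4&221,\ 332,\ 334,\ 443,\ 2223\\
\sF^2&b_{12}=1,\ b_{23}=b_{34}=-2,\ b_{33}=b_{44}=4&332,\ 334,\ 443,\ 212123\\
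\sF^3&b_{11}=b_{23}=2,\ b_{12}=b_{13}=-1,\ b_{34}=-2,\ b_{44}=4&112,\ 113,\ 123,\ 132,\ 443,\ 3234\\
\sF^4&b_{13}=1,\ b_{14}=-3,\ b_{22}=4,\ b_{23}=-2,\ b_{34}=2&134,\ 143,\ 223,\ 2343,\ 131323\\
\sF^5&b_{13}=-1,\ b_{14}=3,\ b_{22}=4,\ b_{23}=-2,\ b_{33}=2,\ b_{44}=-6&223,\ 331,\ 441,\ 3332,\ 231413\\
\sF^6&b_{11}=-6,\ b_{14}=3,\ b_{22}=b_{33}=4,\ b_{23}=b_{34}=-2&114,\ 223,\ 332,\ 334\\\hline
\sG^1&b_{12}=-1,\ b_{22}=2,\ b_{23}=-3,\ b_{33}=6&221,\ 332,\ 22223\\
\sG^2&b_{12}=1,\ b_{23}=-3,\ b_{33}=6&332,\ 21212123\\
\sG^3&b_{11}=2,\ b_{12}=-1,\ b_{13}=-2,\ b_{23}=3&112,\ 123,\ 132,\ 1113\\
\sG^4&b_{11}\in\{2,-4\},\ b_{13}=2,\ b_{22}=6,\ b_{23}=-3&111,\ 113,\ 223,\ 11323
\end{array}
\]
In $\sG^4$, the steps inside colour $1$ are determined by the requirement that the walk closes. All these wheels are chordless cycles. For $\sF^6$ we add one wheel \emph{of order two},
\[
p^*=\{1_{\pm1},\ 2_0,\ 3_0,\ 3_{\pm2},\ 4_0,\ 4_{\pm2},\ 4_{\pm4}\}.
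\]
Its quiver, like that of the order two wheel in \cite{NT2}, is a union of four paths:
\begin{equation}\label{paths}
\begin{gathered}
3_2\to2_0\to3_{-2},\qquad3_2\to4_0\to3_{-2},\qquad3_{-2}\to3_2,\\
3_{-2}\to4_{-4}\to1_{-1}\to4_2\to3_0\to4_{-2}\to1_1\to4_4\to3_2.
\end{gathered}
\end{equation}

For each wheel $p$ in the table we take the cyclic relation of \cite{N2}. In the notation of Lemma \ref{detect}, attach a variable $z_s$ to $a_s$ and put $L_s=z_s/x_s-z_{s+1}/x_{s+1}$, with indices modulo $m$. Let $\prec_s$ be the order $s,s-1,\dots,s+1$, and let $e_{(s)}$ be the word with the variables in this order. With $\Delta$ the product of the Vandermonde determinants of all colours, set
\[
\rho_p=\sum_{s=1}^m\frac{L_s\,\Delta}{L_1\cdots L_m}\prod_{t\prec_st'}\zeta(z_{t'},z_t)\;e_{(s)}.
\]
The coefficients are polynomials, and $\varphi(\rho_p)=0$ because $\sum L_s=0$. For $p^*$, set $\rho_{p^*}=\tau(\rho_{131323})$, where $\tau$ is the map of Lemma \ref{tau} for $\sF^6$ and $h=4$.

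For each of the ten data, we define $U_v^>$ as the quotient of $T$ by \eqref{quad} and the spaces $\V\rho_p$, for all its wheels $p$.

\subsection{The distinguished root systems}
Here we use specialization to strings, as in \cite{FO}; for a single colour this is the filtration of \cite{R}.

\begin{Prop}\label{dist}
For $\sF^1$ and $\sG^1$ we have $J_d=W_d$. Consequently, the critical $d$ with $|d|\ge3$ are the listed wheels.
\end{Prop}

\begin{proof}
The second claim follows from the first, because $W_d$ is a radical ideal. We know that $J_d\subset W_d$, and we may assume that $d$ is connected.

A \emph{string} is the vertex set of a path inside one colour. Its \emph{centre} is the mean of its positions. Its \emph{step} is $b_{ii}$; strings of colour $1$ are single points, and we give them step $2$. For a decomposition $\lambda$ of $d$ into strings, let $\phi_\lambda$ set all variables of each string $s$ equal to a new variable $w_s$. List the distinct strings $s^1,s^2,\dots$ of $\lambda$ by weakly increasing centre, with multiplicities $m_1,m_2,\dots$. Put
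\[
Z_\lambda=\prod_{s\text{ before }t}(w_s-w_t)^{\#(s,t)-|s\cap t|},\qquad N(\lambda)=\sum_{s\in\lambda}\binom{|s|+1}2,
\]
where the product omits pairs of equal strings. We prove two statements.
\begin{enumerate}
\item[(a)] If $F\in W_d$ and $\phi_\mu(F)=0$ whenever $N(\mu)>N(\lambda)$, then $Z_\lambda$ divides $\phi_\lambda(F)$.
\item[(b)] For every polynomial $g$ symmetric in equal strings, there is $G\in J_d$ with $\phi_\lambda(G)=Z_\lambda g$, and with $\phi_\mu(G)=0$ for all $\mu\ne\lambda$ such that $N(\mu)\ge N(\lambda)$.
\end{enumerate}
They allow us to kill all $\phi_\lambda(F)$, in order of decreasing $N(\lambda)$, by subtracting elements of $J_d$. For the decomposition into points $\phi_\lambda$ is injective, so $F\in J_d$.

\emph{Proof of (a).} Let $s$ come before $t$. Suppose first that they have the same colour. The exponent is then $1$ if $s$ contains the predecessor of $\min t$ but not $\max t$, and $0$ otherwise. In the first case, replacing $s,t$ by $s\cup t$ and $s\cap t$ increases $N$. So $\phi_\lambda(F)$ vanishes at $w_s=w_t$.

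Now let the colours be adjacent, with $b_{ij}=-e$. The steps $h_s,h_t$ divide $2e$, and $h_s+h_t>2e$. Say that a point of one string, at position $y$, is \emph{enclosed} if the other string contains the positions $y\pm e$. It then forms a wheel with a part of that string.

Among the arrows from $s$ to $t$, either all tails or all heads are enclosed. Indeed, suppose that a tail $y$ and a head $y'-e$ are not. Then $\max t\le y+e-h_t$ and $\min s\ge y'-2e+h_s$. Hence
\[
\min s+\max s\ge y+y'-2e+h_s>y+y'-h_t\ge\min t+\max t,
\]
contrary to the order of the centres. Specialize the enclosing string first. Each enclosed point then gives a linear factor, so $(w_s-w_t)^{\#(s,t)}$ divides $\phi_\lambda(F)$.

\emph{Proof of (b).} Take $G=G_1\star G_2\star\cdots$ with $G_j\in H_{m_js^j}=J_{m_js^j}$, using the shuffle product with the factors of \eqref{J}. Its terms correspond to distributions of the variables among the blocks $G_j$. A term survives $\phi_\mu$ only if the block number weakly decreases along each string of $\mu$.

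Suppose that a term survives, and consider a string of $\mu$ containing an interval $[x,y]$. Either its variable at $x$ is in a block with centre greater than $(x+y)/2$, or its variable at $y$ is in a block with centre at most $(x+y)/2$. In both cases the string of that block contains $[x,y]$. So $\mu$ has at most as many strings containing $[x,y]$ as $\lambda$ has. These numbers determine the decomposition, and their sum is $N$. Hence $\mu=\lambda$ or $N(\mu)<N(\lambda)$.

Let $\mu=\lambda$, and let $\kappa$ be the centre of $s^j$. The variables of the first $j$ blocks form a final segment of each string. Over a final segment of a string, the sum of (position $-\,\kappa$) is minimized only by the empty segment or the whole string. The total of these sums depends only on the content of the blocks, and it is the total of the minima. So every block consists of whole strings. Block $j$ needs at least $m_j$ of them, so by counting it consists of the copies of $s^j$. Thus exactly one term survives, and $\phi_\lambda(G)=Z_\lambda\prod_j\phi_\lambda(G_j)$. Each $\phi_\lambda(G_j)$ is an arbitrary symmetric polynomial in $m_j$ variables, so sums of such $G$ give (b).
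\end{proof}

\subsection{Generalization to all Dynkin diagrams}

\begin{Thm}\label{thmFG}
Suppose that $v$ is not a root of unity. For every simple root system of $F(4)$ and $G(3)$, the assignment $e_{i,r}\mapsto z^r$ induces an isomorphism $U_v^>\xrightarrow{\sim}\W$.
\end{Thm}

\begin{proof}
We first find the critical configurations. Starting from Proposition \ref{dist}, we follow the odd reflections $Q\rightsquigarrow Q'$ below.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l}
Q\rightsquigarrow Q'&h&\text{wheels with at least three points outside colour }h\\\hline
\sF^1\rightsquigarrow\sF^2&1&2223\mapsto212123;\quad332,\ 334,\ 443\text{ unchanged}\\
\sF^2\rightsquigarrow\sF^3&2&212123\mapsto113,\quad334\mapsto3234;\quad443\text{ unchanged}\\
\sF^3\rightsquigarrow\sF^4&3&112\mapsto131323\\
\sF^4\rightsquigarrow\sF^5&1&131323\mapsto3332,\quad2343\mapsto231413;\quad223\text{ unchanged}\\
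\sF^4\rightsquigarrow\sF^6&4&2343\mapsto332,\quad131323\mapsto p^*;\quad223\text{ unchanged}\\
\sG^1\rightsquigarrow\sG^2&1&22223\mapsto21212123;\quad332\text{ unchanged}\\
\sG^2\rightsquigarrow\sG^3&2&21212123\mapsto1113\\
\sG^3\rightsquigarrow\sG^4&3&1113\mapsto111,\quad112\mapsto11323
\end{array}
\]
Let $d$ be critical for $Q'$ with $|d|\ge3$, and let $c$ be its part outside colour $h$. If $|c|=2$, then by (O2) $d$ is a triangle through colour $h$ or a square. A square requires $b_{ih}+b_{jh}=0$, which gives only $2343$ in $\sF^4$. All these are listed wheels.

If $|c|\ge3$, then by (O1) $c$ is the part outside colour $h$ of a wheel $C$ of $Q$. In $Q$ there is a bridge from $i_a$ to $j_b$ exactly when $i,j$ are adjacent to $h$ and $b-a=b_{ih}+b_{hj}$. Checking this for the wheels above, we find that each bridge has exactly one arrow from $c$ and one arrow to $c$. So $d=c+Y$ for a set $Y$ of bridges. By Proposition \ref{mut},
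\[
r_{Q'}(d)\le r_{Q_Y}(c),
\]
where $Q_Y$ is the restriction of $Q$ to $c$, with an arrow $a\to b$ added for each bridge $a\to k\to b$ of $Q$ outside $Y$. The same check shows that one of three cases occurs.
\begin{itemize}
\item The bridges are the vertices of colour $h$ in $C$. Then $Q_Y$ is acyclic unless $Y=\varnothing$. So $d$ is obtained from $C$ by deleting colour $h$.
\item The wheel $C$ avoids colour $h$, and each bridge forms a triangle with an arrow of $C$. A bridge outside $Y$ cancels that arrow and makes $Q_Y$ acyclic. So $d$ is obtained from $C$ by inserting all the bridges.
\item The reflection is $\sF^4\rightsquigarrow\sF^6$ and $C=(1_{-1},3_0,1_1,3_2,2_0,3_{-2})$. The bridges $4_{\pm2},4_{\pm4}$ form triangles with arrows of $C$, and there is one more bridge, $3_{-2}\to4_0\to3_2$. Suppose that $4_0\notin Y$. Then $Q_Y$ contains the triangle $(3_{-2},3_2,2_0)$, and it becomes acyclic when either arrow at $2_0$ is removed. So $J_c$ is the prime ideal of this triangle, and $c$ is not critical. Hence $4_0\in Y$. As in the previous case, $Y$ contains the other bridges too. Thus $d=p^*$ and $r(d)\le1$.
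\end{itemize}
The results are those recorded in the last column. This proves (1) of Lemma \ref{crit}.

Properties (2) and (3) need checking only for $p^*$. The paths \eqref{paths} form two oriented cycles with no common arrow, which gives (2). The only smaller wheels in $p^*$ are the two triangles on the arrow $3_{-2}\to3_2$, so the linear form of this arrow gives (3). Hence $\Sh=\W$.

Let $p$ be a wheel of order one. The term $s=m$ of $\rho_p$ gives a nonzero contribution to $\varepsilon_p(\rho_p)$. The other terms involve other words, except for $p=111$, where their coefficients vanish at the point of evaluation. So $\rho_p$ accounts for $p$ by Lemma \ref{detect}.

Finally, $p^*$ has degree $(2,1,3,5)$. The smaller wheels in this degree are $114$, $332$ and $334$, and $\Pi$ vanishes on them. So $\rho_{p^*}\in K\setminus D$ by Lemma \ref{tau}, and it accounts for $p^*$. By Proposition \ref{rel}, the defining relations of $U_v^>$ generate $K$.
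\end{proof}

\begin{Rk}\label{counter}
In \cite[\S1.3]{NT2} it is conjectured that the shuffle algebra of toroidal $\mathfrak{gl}(n|n)$ is defined by the usual wheels together with the two cycles that go once around the Dynkin diagram. Take $n=2$ with all nodes odd. After rescaling the variables, the datum is $b_{01}=b_{23}=-1$, $b_{12}=b_{30}=1$, and all the proposed wheels are $4$-cycles of order one.

Let $d$ consist of the four layers $\{1_{-1},3_{-1}\}$, $\{0_0,2_0\}$, $\{1_1,3_1\}$, $\{0_2,2_2\}$. Arrows join only consecutive layers, and any two consecutive layers form a $4$-cycle. These three cycles have no common arrow, so $J_d$ is zero in degrees less than $3$. On the other hand, every $4$-cycle in $d$ contains one of the two middle layers. So $(u_{0_0}-u_{2_0})(u_{1_1}-u_{3_1})$ lies in $W_d$. Thus $\Sh\neq\W$, and the conjectured list needs further conditions of higher order.
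\end{Rk}

\end{document}
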